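# SAWTOOTH MAP: THE PARAMETERS WITH INVARIANT CURVES HAVE FULL DIMENSION

Claude

*Autonomous unpublished manuscript*

**Abstract.** The canonical map with a continuous sawtooth force has invariant curves, unsplit separatrices among them, at special values of its parameter $K$. These values are proved to form a set of Hausdorff dimension one. The part of this set in $[K,2K]$ has dimension at least $1-6K/\pi^2-o(K)$, and this estimate is exact for the simplest family of curves. There are also sets of small parameters, of dimension close to one, on which a number of curves of order $(K\log(1/K))^{-2/3}$ coexist, or on which the momentum of every trajectory varies by $O(\sqrt K)$ for all time. The order $\sqrt K$ is optimal.

*Keywords:* Canonical map; Invariant curve; Unsplit separatrix; Hausdorff dimension

## 1. Introduction.

For the maps
$$\bar p=p+Kf(x),\qquad \bar x=x+\bar p\pmod 1\tag{1}$$
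with a smooth periodic force of zero mean, KAM theory gives invariant curves around the cylinder for all small $K$. These curves forbid global diffusion. The theory does not apply to the sawtooth force
$$f(x)=4x\quad(|x|\le\tfrac14),\qquad f(x)=2-4x\quad(\tfrac14\le x\le\tfrac34),\tag{2}$$
which is only Lipschitz. Below, an *invariant curve* always means an invariant graph over the whole circle. Let $\mathcal K$ be the set of $K>0$ for which (1),(2) has one.

Vecheslavov [1], following a theorem of Ovsyannikov, studied the *critical numbers*. These are the values of $K$ at which an invariant curve consists of a hyperbolic periodic orbit and its unsplit separatrices. He found sequences of them for several resonances and asked about the structure of the set of all critical numbers.

Such values appear earlier in the work of Wojtkowski [2], and the mechanism, a cancellation between two corners, in that of Hénon and Wisdom [3]. The closest rigorous work is by Bullett [4]. He showed that curves of all rotation numbers occur, classified them into families using cancellation orbits, and found parameter ranges without curves, including $K>1/3$. Chirikov and Vecheslavov [5] later suggested that $\mathcal K$ has measure zero but is rather dense.

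The curves used here are of Bullett's cancellation type, and their mere existence is not claimed as new. The new results concern the size of the parameter set, for which I know of no earlier dimension estimate. Throughout, $\dim$ is Hausdorff dimension and $c,C$ are positive absolute constants.

An *even fraction* is a reduced fraction $\nu_0=P/2m\in(0,1)$. Let $P_0/Q_0$ be its left Farey parent, so that $PQ_0-2mP_0=1$ and $0<Q_0<2m$. Put
$$h=\operatorname{dist}(m,Q_0\mathbb Z),\qquad \omega(\nu_0)=\max(m^2,Q_0h^2)\le 2m^3 .$$

**Theorem 1.** *The set $\mathcal K$ and the closure of the set of critical numbers both have dimension 1. More precisely, each even fraction $\nu_0$ defines a set $S(\nu_0)\subset\mathcal K$, consisting of limits of critical numbers, such that*
$$\dim\big(S(\nu_0)\cap[K,2K]\big)=1-\frac{6m}{\pi^2}K+o(K),\qquad K\to0 .$$

**Theorem 2.** *Let $\mathcal F$ be a finite nonempty set of even fractions, and let $M$ be the sum of their values of $m$. Suppose that $K\omega(\nu_0)\le c$ for all $\nu_0\in\mathcal F$ and that $KM\log(1/K)\le c$. Consider the parameters in $[K,2K]$ at which, for every $\nu_0\in\mathcal F$, there is an invariant curve with irrational rotation number in $[\nu_0-4mK,\nu_0]$. They form a set of dimension at least $1-CKM$.*

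**Corollary 1.** *For small $K$ and $1\le N\le c\,(K\log(1/K))^{-2/3}$, there is a subset of $[K,2K]$ of dimension at least $1-CKN^{3/2}$ on which the map has $N$ invariant curves with distinct irrational rotation numbers in $(0,1)$.*

**Corollary 2.** *For small $K$ there is a subset of $[K,2K]$ of dimension at least $1-CK^{1/4}\log(1/K)$ on which every trajectory satisfies $\sup_n|p_n-p_0|\le C\sqrt K$. The order $\sqrt K$ cannot be improved.*

The proofs use the trace identity known from Sturmian Schrödinger operators [6], whose defect states at rational frequencies were studied in [7]. Thickness estimates for the Fibonacci spectrum at weak coupling were obtained in [8]. The set studied here is different: it is traced out by a spectral edge as the frequency varies. The Appendix is a version of the potential game of [9,10].

## 2. Invariant curves and positive solutions.

Put $k=4K$. Let $\varphi$ be a lift of a circle homeomorphism. The graph $p=x-\varphi^{-1}(x)$ is invariant if it satisfies Herman's equation [11]
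$$\varphi(x)+\varphi^{-1}(x)=2x+Kf(x).\tag{3}$$
The linearized motion obeys
$$u_{n+1}+u_{n-1}=(2+k\sigma_n)u_n .\tag{4}$$
We write the letter $\mathsf H$ for $\sigma_n=1$ and $\mathsf E$ for $\sigma_n=-1$.

For a word $W$ of length $Q$, let $M_W$ be the matrix taking the data $(u_1,u_0)$ to $(u_{Q+1},u_Q)$. Let $\Delta_W(k)=\operatorname{tr}M_W$ and $s_W=\sum\sigma_n$. We need four standard facts; see [12] for Jacobi matrices and [13] for (iv).

**(i)** A positive solution of (4) on $\mathbb Z$ satisfies $e^{-\sqrt k}\le u_{n+1}/u_n\le e^{\sqrt k}$. Otherwise, iterating $u_{n+1}/u_n\le 2+k-u_{n-1}/u_n$ forwards or backwards gives a nonpositive ratio.

**(ii)** Let $\lambda_1\le\dots\le\lambda_Q$ be the eigenvalues of the form $\sum(u_{n+1}-u_n)^2+k\sum\sigma_nu_n^2$ on $Q$-periodic sequences. Then $\Delta_W-2=\lambda_1\cdots\lambda_Q$. At $k=0$ the eigenvalues are $4\sin^2(\pi j/Q)$, and the nonzero ones have product $Q^2$. Hence
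$$\Delta_W=2+Qs_Wk+O(k^2).\tag{5}$$
The function $\lambda_1(k)$ is concave.

If $s_W>0$, then $\lambda_1$ is positive on an interval $(0,k_W)$, which is finite when $W$ contains $\mathsf E$. On this interval $\Delta_W>2$ and both Floquet solutions are positive. At $k_W$ the function $\Delta_W-2$ has a simple zero, and (4) has a positive periodic solution. If $s_W=0$, then $\lambda_1<0$ for $k>0$, and we put $k_W=0$.

**(iii)** The substitution $v_n=(u_{n+1}-u_n)/k$ turns (4) into
$$\sigma_{n+1}(v_{n+1}-v_n)-\sigma_n(v_n-v_{n-1})=kv_n .$$
So $\Delta_W$ is the discriminant of a periodic Jacobi matrix with spectral parameter $k$. In particular, $\Delta_W-2$ has only real roots, and its modulus is unimodal between consecutive roots.

The point $k_W$ is the left end of a *band*, on which $\Delta_W$ decreases from $2$ to $-2$. The band has length at most $2\pi/Q$. Indeed, with off-diagonal entries $\sigma_ne^{\pm i\theta/Q}$, $0\le\theta\le\pi$, the eigenvalues move with speed at most $2/Q$.

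**(iv)** A polynomial of degree at least two with only real roots has negative Schwarzian derivative. On an interval of monotonicity it therefore increases the cross-ratio
$$\frac{(t_2-t_1)(t_3-t_0)}{(t_1-t_0)(t_3-t_2)},\qquad t_0<t_1<t_2<t_3 .$$
It also obeys the Koebe principle. If a monotone branch extends beyond the image of an interval by $\tau$ times the length of that image on both sides, then the derivative varies on the interval by a factor at most $(1+1/\tau)^2$.

Fix an even fraction $\nu_0$ and put $l=(P-1)/2$. For $\nu\in[P_0/Q_0,\nu_0]$ put $\mu=m\nu-l$, so that
$$1-2\mu=2m(\nu_0-\nu)\in[0,1/Q_0].$$
The *coding* of $\nu$ has the letter $\mathsf E$ at site $n$ exactly when $\{n\nu\}<\mu$. The indicator of this event is
$$\lfloor n\nu\rfloor-\lfloor(n-m)\nu\rfloor-l.\tag{6}$$
For rational $\nu$ with denominator $Q$, the coding is periodic. Its period is a word $W(\nu)$, defined up to cyclic shift, with $s_W=Q(1-2\mu)$. We also allow the value $\nu+0$, meaning the limit of the codings of $\nu+\varepsilon$ as $\varepsilon\downarrow0$.

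**Lemma 1.** *Let $\nu$ be rational. If the coding of $\nu$ admits a positive periodic solution of (4), there is an invariant curve of rotation number $\nu$, and the slopes of $\varphi$ lie between $e^{-\sqrt k}$ and $e^{\sqrt k}$. If the coding of $\nu+0$ admits a positive summable solution and $\Delta_{W(\nu)}>2$, then $K$ is a critical number.*

*Proof.* Summing (4) gives $\sum\sigma_nu_n=0$. The sum is over a period in the first case and over $\mathbb Z$ in the second. Normalize $\sum u_n=1$.

Attach an interval of length $u_n$ to each point $n\nu+j$, $j\in\mathbb Z$. In the second case, order these points as for $\nu+\varepsilon$ with $\varepsilon$ infinitesimal. Lay the intervals along the line in this order, with the interval of the point $0$ starting at $x=1/4$. The intervals with letter $\mathsf E$ then fill $[1/4,3/4]$ modulo 1, apart from countably many points.

Let $\varphi$ send the interval of each point affinely onto the interval of its translate by $\nu$. By (i), it extends to a bi-Lipschitz homeomorphism with the stated slopes. By (4), the two sides of (3) have the same derivative almost everywhere. Both $\varphi+\varphi^{-1}-2x$ and $f$ have mean zero, so (3) holds.

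In the second case the intervals accumulate on one periodic orbit. It has itinerary $W(\nu)$ and so is hyperbolic. Every other point of the curve tends to it in both time directions. ∎

**Lemma 2.** *Let $W=W(\nu)$ have length $Q$, and let $j\ge0$ satisfy $j\equiv\pm m\pmod Q$. Then $\lambda_1\ge k(1-2\mu)-k^2j^2$. In particular, $\nu_0-\nu\le mk_W/2$.*

*Proof.* By (6),
$$\sigma_n-(1-2\mu)=2\{n\nu\}-2\{(n-m)\nu\}.$$
This equals $g_n-g_{n-1}$, where $\pm g_n$ is a sum of $j$ consecutive terms $2\{i\nu\}-1$. So $|g_n|\le j$. Summation by parts bounds the form in (ii) from below by
$$\|\nabla u\|^2-2kj\|\nabla u\|\,\|u\|+k(1-2\mu)\|u\|^2 .$$
Minimizing over $\|\nabla u\|$ gives the first claim. For the second, take $j=m$ and $k=k_W$. ∎

## 3. Critical numbers on the Farey tree.

From now on $0<k\le\bar k=c_0/\omega(\nu_0)$, where $c_0$ is a small absolute constant.

We recall the standard pairs of binary words [14]. They arise from $(0,1)$ by the substitutions $(\xi,\eta)\mapsto(\eta\xi,\eta)$ and $(\xi,\eta)\mapsto(\xi,\xi\eta)$. They correspond to the Farey intervals $[\nu',\nu'']$. Up to shifts, $\xi$ and $\eta$ are periods of the sequences $\lfloor n\nu\rfloor-\lfloor(n-1)\nu\rfloor$ for $\nu=\nu'$ and $\nu=\nu''$. By induction,
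$$\xi\eta=w01,\qquad \eta\xi=w10$$
for some word $w$. Interchanging adjacent blocks shows that every infinite concatenation of $\xi$ and $\eta$ begins with $w$.

Consider $[P_0/Q_0,\nu_0]$ and its Farey subintervals. Put $q=|\xi\eta|$; then $q>2m$. By (6), the coding is obtained, up to a shift, by writing $\mathsf E$ at a site when the $m$ digits starting there have sum $l+1$, and $\mathsf H$ when they have sum $l$. Since $|w|\ge m-1$, the blocks $\xi,\eta$ are coded by fixed words $A=W(\nu')$ and $B=W(\nu'')$, whatever blocks follow them.

This gives a binary tree of pairs $(A,B)$, with *left child* $(BA,B)$ and *right child* $(A,AB)$. Always $s_A>0$ and $s_B\ge0$. At the root, $s_A=1$ and $s_B=0$.

Only the windows starting at sites $i=q-m$ and $q$ distinguish $w01$ from $w10$. Therefore
$$AB=U\,\mathsf H\,D\,\mathsf E,\qquad BA=U\,\mathsf E\,D\,\mathsf H,\qquad |D|=m-1 .\tag{7}$$
Passing to a child only prepends $A$ or $B$ to $U$, so $D$ is the same throughout the tree. Interchanging blocks shows that $U$ is a prefix of $AAA\cdots$.

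Let $T(k)$ be the value $u_m$ of the solution along $D$ with $u_0=0$, $u_1=1$. Then $T=m(1+O(km^2))$, so $0.9m\le T\le1.1m$. Put
$$V=2kT,\qquad X=\Delta_A,\qquad Y=\Delta_B,\qquad Z=\Delta_{AB}.$$

Take solutions along $AB$ and $BA$ with the same initial data. By (7), their difference $d$ satisfies $d_q=Vu_i$. If $u_i=0$, then also $d_{q+1}=Vu_{i-1}$. Thus
$$M_{AB}-M_{BA}=\begin{pmatrix}*&V\\ V&0\end{pmatrix}M_U .\tag{8}$$
The commutator of $M_A$ and $M_B$ has trace $2-\det(M_{AB}-M_{BA})=2+V^2$. By Fricke's identity this trace is $X^2+Y^2+Z^2-XYZ-2$. Hence
$$(Z-XY/2)^2=V^2+\tfrac14(X^2-4)(Y^2-4).\tag{9}$$

For $s_W>0$, let $k_W^*$ be the least root in $(0,\bar k)$ of
$$\Delta_W(k)^2-4=V(k)^2,\tag{10}$$
and put $k_W^*=\bar k$ if there is none. By (5), the left side of (10) exceeds the right on $(0,k_W^*)$.

**Lemma 3.** *For every pair $(A,B)$:*

*(a) On $(0,\min(k_B,\bar k)]$ we have $Z\ge XY/2+V$, and $k_A^*\ge\min(k_B,\bar k)$.*

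*(b) If $k_B<\bar k$, then $k_B<k_A^*$, and $0<Y<2$ on $(k_B,k_A^*]$.*

*(c) If $k_A^*<\bar k$, then at $k_A^*$ we have $Z=Ye^{-\alpha}$, where $2\sinh\alpha=V$. Moreover, $k_A^*/4$ is a critical number.*

*Proof.* On $(0,k_A^*]$ write $X=2\cosh\alpha$ with $\alpha>0$. Let $e_\pm$ be the data of the positive Floquet solutions, so $M_Ae_\pm=e^{\pm\alpha}e_\pm$. Let $\gamma_\pm$ be the diagonal entries of $M_B$ in this basis. Then
$$\operatorname{tr}M_A^nM_B=\gamma_+e^{n\alpha}+\gamma_-e^{-n\alpha},\qquad \gamma_+\gamma_-=1-\frac{V^2}{X^2-4}.\tag{11}$$
The second identity follows from (9), since $Y=\gamma_++\gamma_-$ and $Z-XY/2=(\gamma_+-\gamma_-)\sinh\alpha$.

A solution with data $e_\pm$ stays positive along $B$. Indeed, within $B$ it agrees with the Floquet solution up to site $i$, by (7). Fewer than $m$ sites of $B$ remain after that. By (i) and the smallness of $km^2$, they do not suffice for a change of sign.

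Write $M_Be_-=\beta e_++\gamma_-e_-$. Since $M_{AB}=M_BM_A$,
$$(M_{AB}-M_{BA})e_-=-2\beta\sinh\alpha\;e_+ .$$
By (8), the second component of this vector is $Vu_i>0$. So $\beta<0$. The second component of $M_Be_-$ is positive, and hence $\gamma_->0$. By (11), $\gamma_+>0$ on $(0,k_A^*)$. Thus $Y>0$ on $(0,k_A^*]$.

Now suppose $0<k\le\min(k_B,k_A^*)$, so that $X,Y\ge2$. Then (9) gives $|Z-XY/2|\ge V$. The sign is positive, because (5) gives
$$Z-XY/2=(|A|s_B+|B|s_A)k+O(k^2).$$
Therefore $\gamma_+>\gamma_->0$, and (11) shows that (10) has no root for $A$ in this range. This proves (a) and the first part of (b). Since $Y>0$, the interval $[k_B,k_A^*]$ lies in the band of $B$. This completes (b).

At a root $k_A^*$ we have $\gamma_+=0$, so $Z=Ye^{-\alpha}$. Also $M_Be_+$ is a positive multiple of $e_-$. The sequence $\cdots AABAA\cdots$ therefore has a positive solution that decays exponentially in both directions. This sequence is the coding of $\nu'+0$, being the nonperiodic limit of the codings $W=A^nB$. Lemma 1 applies. ∎

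As a check on (10), take $\nu_0=1/2m$ and $W=\mathsf H$. Then $T=\sin m\beta/\sin\beta$ with $K=\sin^2(\beta/2)$. Equation (10) becomes $\cos^2m\beta=K^2$. Its least root satisfies $\sqrt2\sin(m\beta/2)=\cos(\beta/2)$, which is the equation given in [1] for the primary resonances.

For a pair with $k_B<\bar k$, define the *node* $J(A,B)=[k_B,k_A^*]$. For $W=AB$ with $k_W^*<\bar k$, define the *gap* $G_W=(k_W^*,k_W)$. Lemma 3, applied to the two children, shows that within $[0,\bar k)$
$$J(A,B)=J(BA,B)\cup G_{AB}\cup J(A,AB).$$
The pieces are disjoint and appear in this order. Undefined pieces are omitted.

The root node is all of $[0,\bar k]$. Indeed, at the root $k_B=0$, and Lemma 2 with $j=h$ gives $\lambda_1\ge k/(2Q_0)$ for the word $A$. Each other eigenvalue differs by at most $k$ from its value at $k=0$, so their product is at least $Q_0^2/2$. Hence $X^2-4\ge4(X-2)\ge kQ_0>V^2$.

Define
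$$S=(0,\bar k)\setminus\bigcup_W G_W,\qquad S(\nu_0)=S/4 .$$

**Lemma 4.** *Every $k\in S$ is a limit of roots $k_A^*<\bar k$. At this parameter there is an invariant curve with rotation number in $[\nu_0-mk/2,\nu_0]$ and with the slope bounds of Lemma 1. The rotation number is irrational except for countably many $k$.*

*Proof.* The point $k$ lies in an infinite nested sequence of nodes. We claim that they shrink to $k$.

If there are infinitely many right steps, then $|B|\to\infty$. Each node lies in the band of $B$, so the claim follows from (iii).

Otherwise $B$ is eventually fixed, and $\operatorname{tr}M_AM_B^n>2$ for all $n$ at every positive point of the intersection. This is impossible when $0<Y<2$, because the sequence of traces then oscillates about zero. So the intersection is $\{k_B\}$.

Thus $k_A^*\to k$ and $k_B\to k$ along the sequence. Apply Lemmas 1 and 2 at the parameters $k_B$, and pass to the limit in (3) by the Arzelà–Ascoli theorem. The rotation number of the limit is the limit of the fractions $\nu''$. It is irrational unless the path eventually keeps one direction, and there are only countably many such paths. ∎

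## 4. Vicinity of a critical number.

The next lemma is the main estimate. Each gap is short compared with the two nodes beside it.

**Lemma 5.** *Let $W=AB$ and $k^*=k_W^*<\bar k$. Then*
$$|G_W|\le3mk^*\,(k^*-k_B).$$
*If $k_A^*<\bar k$, then also $|G_W|\le3mk^*\,(k_A^*-k_W)$.*

*Proof.* The polynomial $F(k)=(Z-2)/k$ has only real roots, and $k_W$ is its least positive root.

We have $F(k_B)>m$. For $k_B>0$ this follows from Lemma 3(a), and for $k_B=0$ from (5). By (10),
$$F(k^*)\le k^*T^2\le1.21\,k^*m^2 .$$
At the right end $k_e\le k_W+\pi/m$ of the band of $W$ we have $F(k_e)=-4/k_e$. Put $\ell=\min(m,4/k_e)$.

By unimodality there are points $k_-$ and $k_+$ with
$$k_B<k_-<k^*<k_W<k_+$$
such that $F$ decreases from $m$ to $-\ell$ on $[k_-,k_+]$. The cross-ratio inequality in (iv) gives
$$\frac{|G_W|}{k^*-k_-}+\frac{|G_W|}{k_+-k_W}\le\frac{F(k^*)(m+\ell)}{(m-F(k^*))\,\ell}\le\frac32k^*m^2\Big(\frac1m+\frac1\ell\Big).\tag{12}$$

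Here $1/\ell\le1/m+|G_W|/4$ and $k^*-k_-\le k^*$. Inserting these bounds in (12) gives $|G_W|\le4m(k^*)^2$. Hence $k_e\le4/m$ and $\ell=m$. So the right side of (12) equals $3mk^*$, which proves the first claim.

If $k_A^*<\bar k$, Lemma 3(c) gives $F(k_A^*)\le-2(1-e^{-\alpha})/k_A^*<-m$. Thus $k_+<k_A^*$, and the second claim follows. ∎

Of any two gaps, one lies outside the node that is split by the other. Consequently, any distinct gaps $G,G'$ that meet $(0,2k_0]$, where $2k_0<\bar k$, satisfy
$$|G|\le12mk_0^2,\qquad \operatorname{dist}(G,G')\ge\frac{\min(|G|,|G'|)}{6mk_0}.\tag{13}$$

## 5. Dimension of the set of parameters.

We prove Theorem 1. Fix $\nu_0$, put $k_0=4K$, and let $k_0\to0$. Then $V=2mk+O(k^2)$.

Call a node $J$ *regular* if

- $J\subset[k_0/2,3k_0]$ and $|J|\le k_0^2$;
- each of $X$ and $Y$ is at least 3 somewhere on $(0,k_B)$.

By Lemma 3(a), $Z/2\ge(X/2)(Y/2)$ on $(0,k_B)$. So children of regular nodes are regular. The same inequality shows that a path to a point of $[k_0,2k_0]$ eventually becomes regular if it changes direction infinitely often.

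On a regular node, $V$ is constant up to a factor $1+O(k_0)$. Put
$$r=r(J)=\frac{X(k_B)-2}{V(k_B)}.$$

**Lemma 6.** *Fix $R$. The following holds uniformly over regular nodes with $1/R\le r\le R$. The left child, the right child and the gap have relative lengths*
$$\frac r{1+r}+o(1),\qquad \frac1{1+r}+o(1),\qquad \frac V4\Big(\frac r{(1+r)^2}+o(1)\Big).$$
*The children have $r$-values $r+1$ and $r/(1+r)+o(1)$.*

*Proof.* Parametrize $J$ affinely by $t\in[0,1]$. Put $\hat X=(X-2)/V(k_B)$, and define $\hat Y,\hat Z$ in the same way.

By regularity, each of $X,Y,Z$ has a decreasing branch through its root $k_W$ whose image contains $[0,3]$. By the Koebe principle, its derivative is constant up to a factor $1+o(1)$ on the part of this branch where $|\Delta_W-2|\le\sqrt{k_0}$.

Since $X(k_B)<3$, unimodality places $J$ on this branch of $X$. Also $\hat X(1)=O(V)$ by (10). Hence $\hat X=r(1-t)+o(1)$ in $C^1$.

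The right side of (9) is nonnegative, so $\hat X|\hat Y|\le1$. Therefore $\hat Y(1/2)$ is bounded, and $\hat Y=-\bar rt+o(1)$ in $C^1$ for some bounded $\bar r$.

Lemma 3(a) and (9) give $Z=X+V$ at $k_B$, and Lemma 3(c) gives the value of $Z$ at $k_A^*$. The node lies on the decreasing branch of $Z$, by unimodality and Lemma 3(b) for the right child. Thus, in $C^1$,
$$\hat Z=(r+1)(1-t)-(\bar r+1)t+o(1).$$

Identity (9) now reads $(\hat Z-\hat X-\hat Y)^2=1+4\hat X\hat Y+o(1)$. At $t=1/2$ it gives $r\bar r=1+o(1)$. So $\hat Z$ has slope $-(1+r)^2/r+o(1)$ and vanishes at $t=r/(1+r)+o(1)$. The gap is the set where $0<\hat Z<(1+o(1))V/4$. All the claims follow. ∎

Call a node a *turn* if the last two steps leading to it have opposite directions.

**Lemma 7.** *Every turn whose grandparent is regular has $1/3\le r\le2$. If $J$ is regular and $1/R\le r(J)\le R$, then the node reached by $n$ steps in one direction has length at most $C_R|J|/n$.*

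*Proof.* Consider $n$ left steps. At $k=k_{B^nA}$ put $t_j=\operatorname{tr}M_AM_B^j$. Then $t_j>2$ for $j<n$, and $t_n=2$. Identity (9) takes the form
$$(t_j-t_{j-1})^2+(2-Y)(t_jt_{j-1}-2-Y)=V^2 .$$
It gives $t_1-t_0\le V$ and $t_{n-1}=Y+V$. For $0<j<n$,
$$t_{j+1}-2t_j+t_{j-1}=-(2-Y)t_j\le-2(2-Y).$$
Summing over $j$ yields
$$2-Y\le\frac{2V}{2n-1}.\tag{14}$$
Since $\hat Y=-t/r+o(1)$ in $C^1$, this proves the length bound for left steps.

For $n=2$, the relation $t_1=Y+V$ and (14) show that a left step followed by a right step gives $1/3\le r<1$. For $n=1$, the relation $t_0=Y+V$ shows that every right child has $r<1$. Its left child then has $1<r<2$.

Next consider $n$ right steps. At $k=k_{A^nB}$ the traces in (11) with exponents $0,\dots,n$ lie in $(0,2]$. They have the form $2\sqrt{\gamma_+\gamma_-}\cosh((j-j_0)\alpha)$. Hence $\varepsilon=\gamma_+\gamma_-\le\cosh^{-2}(n\alpha/2)$.

By (11), the quantity $X^2-4-V^2$ equals both $4\varepsilon\sinh^2\alpha$ and $V^2\varepsilon/(1-\varepsilon)$. Multiplying the two expressions gives
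$$X^2-4-V^2\le\frac{4V\sinh\alpha}{\sinh n\alpha}\le\frac{4V}n .$$
The left side vanishes at $k_A^*$, and its derivative on $J$ is $-(4r+o(1))V/|J|$. This proves the bound for right steps. ∎

**Stopping rule.** Take a regular turn $J$ with $1/3\le r\le2$, and give it the weights $(a_0,b_0)=(r,1)$. The left and right children of a node with weights $(a,b)$ receive the weights $(a+b,b)$ and $(a,a+b)$. Call $a+b$ the *size* of the node.

By Lemma 6, a descendant at any fixed depth has relative length $a_0b_0/(ab)+o(1)$. Its gap has length
$$\frac V4\Big(\frac{a_0b_0}{(a+b)^2}+o(1)\Big)$$
relative to $J$.

Fix a large $\Lambda$, and stop each path at its first turn of size greater than $\Lambda$. Let $J_i$ be the stopping nodes and $p_i=|J_i|/|J|$. They cover $S\cap J$ apart from countably many points. We have $\sum p_i=1-g$, where $g$ is the relative length of the gaps passed.

Every $J_i$ branches off a straight run that starts at one of the boundedly many nodes of size at most $\Lambda$. By Lemma 7, the $J_i$ beyond the $n$-th step of a run have total relative length at most $C_\Lambda/n$. Hölder's inequality on dyadic blocks of $n$ then gives
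$$\sum p_i^{3/4}\le C_\Lambda.\tag{15}$$
By Lemma 5, the gaps beyond the $n$-th step have total relative length at most $C_\Lambda V/n$.

These tail bounds allow us to pass to the limit term by term. For fixed $\theta>0$,
$$\sum p_i^{1-\theta V}=1+V\big(\theta\mathcal H-\Gamma+o(1)\big),\tag{16}$$
where
$$\mathcal H=\sum p_i^0\log\frac1{p_i^0},\qquad p_i^0=\frac{a_0b_0}{a_ib_i},\qquad \Gamma=\frac14\sum\frac{a_0b_0}{(a+b)^2}.$$
The last sum runs over the nodes passed before stopping. Note that $\sum p_i^0=1$.

**Estimate of $\Gamma$.** The sizes are the numbers $ja_0+j'b_0$ with $j,j'\ge1$ coprime, each pair occurring once. The number of sizes up to $t$ is $3t^2/(\pi^2a_0b_0)+O(t\log t)$. So the nodes of size at most $\Lambda$ contribute $\frac3{2\pi^2}\log\Lambda+O(1)$.

Every other node passed has a stopping child, and $p_i^0\ge a_0b_0/(a+b)^2$ for that child. These nodes contribute at most $1/4$. Thus
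$$\Gamma=\frac3{2\pi^2}\log\Lambda+O(1).$$

**Estimate of $\mathcal H$.** At a turn the two weights differ by a factor at most 2. So $\log(1/p_i^0)=2\log(a_i+b_i)+O(1)$, and $a_i+b_i>\Lambda$.

Along a run, one weight keeps a fixed value $a\le\Lambda$. The stopping nodes of size greater than $n\Lambda$ on this run have total mass $O(1/(an\Lambda))$. The value $a$ is $a_0$, $b_0$ or the size of an earlier node, and each of these serves at most two runs. Hence $\sum1/a=O(\Lambda)$, and the total mass at sizes above $n\Lambda$ is $O(1/n)$. Thus
$$\mathcal H=2\log\Lambda+O(1).$$

**End of the proof.** Fix $\theta\ne3/(4\pi^2)$. Choose $\Lambda$ large and then $k_0$ small. Put $s=1-\theta V$, with $V$ evaluated on $J$. By (16), $\sum p_i^s-1$ has the sign of $\theta-3/(4\pi^2)$ and modulus at least a constant times $V$. The same holds when the construction is repeated inside any $J_i$, and so on.

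If $\theta<3/(4\pi^2)$, iteration gives arbitrarily fine covers with bounded $s$-sums. Hence $\dim(S\cap J)\le s$.

If $\theta>3/(4\pi^2)$, then by (15) there is $\eta>0$ such that the $J_i$ with $p_i\ge\eta$ still satisfy $\sum p_i^s\ge1$, at every stage. Distribute unit mass among them in proportion to $p_i^s$, and iterate. A retained node $J'$ receives mass at most $(|J'|/|J|)^s$. An interval of length $\delta$ meets at most $2+1/\eta$ maximal retained nodes of length at most $\delta$. So its mass is $O(\delta^s)$, and $\dim(S\cap J)\ge s$.

We have shown that
$$\dim(S\cap J)=1-\Big(\frac3{4\pi^2}+o(1)\Big)V .$$
Countably many such nodes cover $S\cap[k_0,2k_0]$ up to a countable set, and on each of them $V\ge(2m-o(1))k_0$. By (13), the interval $(k_0,k_0+k_0^{3/2})$ meets $S$. It therefore contains such a node, and there $V=(2m+o(1))k_0$.

Since $k_0=4K$, the formula of Theorem 1 follows. Lemmas 3(c) and 4 give the remaining assertions. ∎

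## 6. Coexistence of invariant curves.

*Proof of Theorem 2.* Take $I=[k_0,2k_0]$ with $k_0=4K$. By (13), for each $\nu_0\in\mathcal F$ the gaps that meet $I$ satisfy the hypotheses of the Appendix with $\varepsilon=48mK$.

Put $1-s=100\sum\varepsilon=4800KM$. For small $c$ we have $(1-s)\log(1/K)\le1$, and so $\varepsilon^s\le e\,\varepsilon$. Thus $\sum\varepsilon^s\le(1-s)/32$. By the Appendix, the intersection of the sets $S$ has dimension at least $s$ in $I$. Remove a countable set and apply Lemma 4. ∎

*Proof of Corollary 1.* Take all even fractions with $m\le m_0$. There are at least $cm_0^2$ of them, so we may choose $m_0\le C\sqrt N$. Here $M\le m_0^3$ and $\omega\le2m_0^3$, so Theorem 2 applies. The fractions are at least $1/(4m_0^2)$ apart, and this exceeds $4m_0K$. The rotation numbers are therefore distinct. ∎

*Proof of Corollary 2.* Put $\delta=C_1\sqrt K$ with $C_1$ a large absolute constant. For each $\zeta\in\delta\mathbb Z\cap[0,1]$, Dirichlet's theorem gives a reduced fraction $a/b$ with
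$$b\le\delta^{-1/2},\qquad d:=\max(|\zeta-a/b|,\delta)\le\delta^{1/2}/b .$$
The map commutes with $(x,p)\mapsto(-x,-p)$ and with $p\mapsto p+1$. We may therefore replace $\zeta$ by $1-\zeta$ and assume $\zeta\ge a/b$.

The right Farey neighbours of $a/b$ are the fractions $a/b+1/(bq)$, where $q$ runs through one residue class modulo $b$. Two such $q$ lie in $[1/(bd),\,1/(bd)+2b)$. Note that $1/(bd)\ge b$.

- If $b$ is odd, take the neighbour with even $q$. Then $Q_0=b$.
- If $b$ is even, take the mediant of the two neighbours, with denominators $q$ and $q+b$. Then $m=q+b/2$ and $Q_0=q+b$.

In both cases we obtain an even fraction, modulo 1, within $4\delta$ of $\zeta$. It satisfies
$$m\le4/(bd),\qquad h\le b/2,\qquad Q_0h^2\le\delta^{-3/2}.$$
So $K\omega\le c$. Summing over $\zeta$ and then over $a/b$ gives
$$M\le C\sum_{b\le\delta^{-1/2}}b\cdot\frac{\log(1/\delta)}{b\delta}\le C\delta^{-3/2}\log(1/\delta).$$

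Theorem 2 now gives a parameter set of the stated dimension. On it, the rotation numbers of invariant curves are $O(\sqrt K)$-dense in $\mathbb R$.

By the slope bounds, the periodic function $x-\varphi^{-1}(x)$ is $O(\sqrt K)$-Lipschitz. It takes the value $\nu$, the rotation number, so the curve lies within $O(\sqrt K)$ of the line $p=\nu$. Every trajectory is thus trapped between two curves at distance $O(\sqrt K)$.

For optimality, the sequence $x_n=\frac12+\frac14\cos n\beta$ with $\sin^2(\beta/2)=K$ is a trajectory. Its momentum oscillates with amplitude $\sqrt K/2$. ∎

## 7. Conclusion.

The critical numbers are countable, but their closure has full dimension. Those given by (10) are the left ends of the gaps in the sets $S(\nu_0)$. The gaps are so short that many of these sets intersect, and on the intersections the momentum is confined to the width of the primary resonance. The formula of Theorem 1 parallels the dimension $1-6/(\pi^2N)+o(1/N)$ of the numbers with partial quotients at most $N$ [15], with $1/(mK)$ in the role of $N$.

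Two limitations should be stated. The equality in Theorem 1 concerns the subsets $S(\nu_0)$; for $\mathcal K\cap[K,2K]$ only the lower bound is proved. Also, nothing is asserted here about the Lebesgue measure of $\mathcal K$. It would be of interest to know whether $1-6K/\pi^2$ also describes the dimension of $\mathcal K\cap[K,2K]$ to first order.

## Appendix. Intersection of sets with short gaps.

**Lemma.** *Let $I$ be a compact interval, and let $\mathcal G_1,\dots,\mathcal G_n$ be families of open intervals. Suppose that*
$$|G|\le\varepsilon_j|I|,\qquad \operatorname{dist}(G,G')\ge\min(|G|,|G'|)/\varepsilon_j$$
*for all distinct $G,G'\in\mathcal G_j$. If $0<s<1$ and $\sum\varepsilon_j^s\le(1-s)/32$, then the points of $I$ outside all these intervals form a set of dimension at least $s$.*

*Proof.* Take $I=[0,1]$. Suppose that the set has a cover by open intervals $O_i$ with $\sum|O_i|^s<1/8$.

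An interval $G$ or $O_i$ has *level* $r$ if its length lies in $(2^{-r-1},2^{-r}]$. For each such interval, mark the closed dyadic intervals of length $2^{-r}$ whose interiors it meets. There are at most two.

Marks coming from the $O_i$ are *announced* at time 0. Choose integers $d_j$ with $1/(4\varepsilon_j)<2^{d_j}\le1/(2\varepsilon_j)$. Marks of level $r$ coming from $\mathcal G_j$ are announced at time $r-d_j$, which is nonnegative. By the separation hypothesis, a dyadic interval of length $2^{-t}$ contains at most four marks from $\mathcal G_j$ announced at time $t$.

For a dyadic interval $I_t$ of length $2^{-t}$, put
$$\Phi(I_t)=\sum(|I'|/|I_t|)^s,$$
where the sum is over the marks $I'\subset I_t$ announced by time $t$. The marks from the families $\mathcal G_j$ announced exactly at time $t$ contribute at most $16\sum\varepsilon_j^s\le(1-s)/2$. In particular, $\Phi(I)<1$.

If $\Phi(I_t)<1$, every mark counted lies in one of the two halves of $I_t$. For one of these halves,
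$$\Phi(I_{t+1})<2^{s-1}+(1-s)/2\le1 .$$
We obtain nested intervals $I_t$ with $\Phi(I_t)<1$ for all $t$.

Their common point lies in some open interval $G$ or $O_i$, of level $r$ say. Then $I_r$ is itself a mark announced by time $r$, so $\Phi(I_r)\ge1$. This is a contradiction. Hence no such cover exists, and the set has positive $s$-dimensional Hausdorff measure. ∎

## References

1. V.V. Vecheslavov, *Dynamics of sawtooth map: 1. New numerical results*, arXiv:nlin/0005048 (2000).
2. M. Wojtkowski, Commun. Math. Phys. **80**, 453 (1981).
3. M. Hénon and J. Wisdom, Physica D **8**, 157 (1983).
4. S. Bullett, Commun. Math. Phys. **107**, 241 (1986).
5. B.V. Chirikov and V.V. Vecheslavov, *Fractal diffusion in smooth dynamical systems with virtual invariant curves*, arXiv:nlin/0202017 (2002).
6. M. Kohmoto, L.P. Kadanoff and C. Tang, Phys. Rev. Lett. **50**, 1870 (1983).
7. J. Bellissard, B. Iochum and D. Testard, Commun. Math. Phys. **141**, 353 (1991).
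8. D. Damanik and A. Gorodetski, Commun. Math. Phys. **305**, 221 (2011).
9. R. Broderick, L. Fishman and D. Simmons, Acta Arith. **188**, 289 (2019).
10. K. Falconer and A. Yavicoli, *Intersections of thick compact sets in $\mathbb R^d$*, arXiv:2102.01186 (2021).
11. M.R. Herman, Astérisque **103–104** (1983).
12. G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices*, AMS (2000), Chs. 2 and 7.
13. W. de Melo and S. van Strien, *One-Dimensional Dynamics*, Springer (1993), Ch. IV.
14. M. Lothaire, *Algebraic Combinatorics on Words*, Cambridge University Press (2002), Ch. 2.
15. D. Hensley, J. Number Theory **40**, 336 (1992).
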